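\documentclass[a4paper,11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{How Much Is Gained by Throwing Away Cake?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

``Half a loaf is better than no bread.''
\begin{flushright}
\it{English proverb} \qquad\qquad\qquad
\end{flushright}

\begin{abstract}
When a cake is divided among $n$ players into connected pieces without envy, leaving some of it unallocated can increase the total utility. Arzi, Aumann and Dombb showed that the largest possible factor of increase lies between roughly $0.118\sqrt n$ and $0.5\sqrt n$, and asked to close the gap. We prove that it is $\frac{\sqrt n}{4}+O(1)$. Our lower bound discards a single interval, worth less than $\frac4n$ to every player. We also show that discarding can double the utility of all players but one, at no cost to that one.
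\end{abstract}

\section{Introduction}

In \emph{cake cutting}, players with different tastes share a divisible good. A division is \emph{envy-free} if every player likes her own piece at least as much as any other. When the pieces must be connected, this requirement can make it worthwhile to waste some of the good.

The following example is due to Arzi, Aumann and Dombb~\cite{AAD11}. Alice values a cake uniformly, and Bob wants only a narrow strip at its center. If the whole cake must be handed out, the cut has to pass through the center, and Bob gets half of his strip. If a sliver is first removed from one end, Bob can have the entire strip while Alice loses almost nothing. They named this the \emph{dumping paradox}.

Their main theorem states that with $n$ players, dumping can multiply the utilitarian welfare (the sum of the utilities) by $\Theta(\sqrt n)$. With the best choice of parameters, their construction gives a factor of $\big(\frac{1}{6\sqrt2}-o(1)\big)\sqrt n$, and their upper bound is $\frac{\sqrt n}{2}+1$. They left the gap between the constants as an open problem, and also asked whether their Pareto improvement can be strengthened. We prove the following.
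\begin{itemize}
\item For utilitarian welfare, the largest dumping paradox lies between $\frac{\sqrt n}{4}-\frac12$ and $\frac{\sqrt n}{4}+3$ for every $n\ge16$. Thus both of the earlier bounds can be improved by a factor of about two. The construction of~\cite{AAD11} discards $\Theta(n)$ intervals; ours discards one, at the end of the cake.

\item For Pareto improvements, there are instances in which dumping doubles the utility of $n-1$ players and leaves the last player's utility unchanged. The construction of~\cite{AAD11} does this for $n-2$ players. The number $n-1$ is optimal, and for this many players so is the factor $2$.
\end{itemize}

\paragraph{Related work.}
Stromquist~\cite{Str80} proved that the entire cake can always be divided into connected pieces without envy. Caragiannis et al.~\cite{CKKK09} introduced the Price of Envy-Freeness, the ratio between the best welfare of any division and the best welfare of a complete envy-free one. For connected pieces, Aumann and Dombb~\cite{AD10} showed that its worst-case utilitarian value is $(\frac12+o(1))\sqrt n$. The upper bound of~\cite{AAD11} is inherited from this result. Our theorem separates the two quantities: the largest dumping paradox is asymptotically half of the largest Price of Envy-Freeness.

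The closest work to ours is~\cite{AAD11}, which later appeared in a journal~\cite{AAD16}; our comparisons refer to the arXiv version. We know of no subsequent improvement of its bounds. Later work has used discarded cake to obtain bounded protocols~\cite{SHA15}, and has studied the related question of whether enlarging a cake can harm a player~\cite{SS17}.

We build on two earlier ideas. Comparing two divisions by counting the cuts of one inside the pieces of the other comes from~\cite{AD10}. From~\cite{AAD11} we take the ``chosen'' players, whose desired intervals are separated by intervals of other players, who must then be compensated elsewhere. The mechanism that prevents this compensation is new, as is the use of the envy-freeness of the partial division in the upper bound.

\section{Definitions and Preliminaries}

The cake is a closed interval, and each player $i\in[n]=\{1,\dots,n\}$ has a nonatomic probability measure $v_i$ on it. A \emph{division} $x$ gives the players pairwise disjoint open intervals $x_1,\dots,x_n$, called \emph{pieces}. It is \emph{complete} if their closures cover the cake, and \emph{partial} otherwise. We write $u_i(x,j)=v_i(x_j)$. The division is envy-free if $u_i(x,i)\ge u_i(x,j)$ for all $i,j$, and its utilitarian welfare is $u(x)=\sum_i u_i(x,i)$.

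Every instance has a complete envy-free division~\cite{Str80}. In such a division each player has utility at least $\frac1n$. In particular, no piece is empty, and there are exactly $n-1$ cut points.

\begin{definition}
The \emph{utilitarian dumping paradox with $n$ players}, denoted $D(n)$, is the supremum of all $\alpha$ for which some $n$-player instance has an envy-free partial division $y$ such that $u(y)\ge\alpha\cdot u(x)$ for every complete envy-free division $x$.
\end{definition}

In our constructions we give each player an unnormalized measure, called her \emph{weight}. Her valuation is this measure divided by its total. Envy can be checked directly on the weights.

We will use the following observation of~\cite{AD10}.

\begin{proposition}\label{pro:cuts}
Let $x$ be a complete envy-free division and $y$ any division. Let $k_i-1$ be the number of cut points of $x$ that lie in $y_i$. Then
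\[
\sum_{i\in[n]}(k_i-1)\le n-1
\qquad\text{and}\qquad
u_i(y,i)\le k_i\cdot u_i(x,i)\quad\text{for all }i .
\]
\end{proposition}

\begin{proof}
Each cut point lies in at most one piece of $y$. The piece $y_i$ meets at most $k_i$ pieces of $x$, and none of these is worth more than $u_i(x,i)$ to player $i$.
\end{proof}

\section{Utilitarian Welfare}

\begin{theorem}\label{thm:main}
For every $n\ge16$,
\[
\frac{\sqrt n}{4}-\frac12\;\le\;D(n)\;\le\;\frac{\sqrt n}{4}+3 .
\]
The lower bound is achieved by discarding a single interval, worth less than $\frac4n$ to every player.
\end{theorem}

We first explain informally where the constant comes from. Let $x$ be a complete envy-free division. To gain a factor of order $\sqrt n$, a division $y$ must give a few players, say $m$, pieces that cover a fraction $\beta$ of the pieces of $x$. These players have total utility at most $m$ in $y$, and if they come close to it, they have about $\frac{m^2}{\beta n}$ or more in $x$. If $y$ is envy-free, the remaining players can have little value on those large pieces. Their value is then concentrated on $(1-\beta)n$ pieces of $x$, so their total utility in $x$ is about $\frac1{1-\beta}$ or more. The gain is therefore roughly at most
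\[
\frac{m}{\frac{m^2}{\beta n}+\frac{1}{1-\beta}}\;\le\;\frac12\sqrt{\beta(1-\beta)n}\;\le\;\frac{\sqrt n}{4},
\]
with equality for $\beta=\frac12$ and $m=\sqrt n$. We build an instance with these parameters, and then prove the upper bound.

\subsection{The Lower Bound}

Let $h$ be the integer in $(\sqrt n-1,\sqrt n+1]$ with the same parity as $n$, and put
\[
m=h-1,\qquad K=\frac{n-h}{2}.
\]
Since $n\ge16$, we have $m\ge3$ and $K\ge6$. There are $m$ \emph{chosen players}, $K+2$ \emph{blockers} and $K-1$ \emph{rulers}, which makes $n$ players in all. The cake has a ``high-values'' part $H$ to the left of the point $0$, and a ``compensation'' part $M$ to its right.

\paragraph{The high-values part.}
Choose integers $t_1,\dots,t_m$, as equal as possible, with sum $K+m$. Then $t_c\ge\frac{K+1}{m}$ for all $c$. The part $H$ consists of unit intervals of two kinds, \emph{prizes} (P) and \emph{seats} (S). It begins with two seats, followed by $m$ blocks. Block $c$ has $t_c$ prizes, with one seat between every two consecutive prizes:
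\[
\mathrm{S\;S}\quad
\underbrace{\mathrm{P\;S\;P\;\cdots\;S\;P}}_{\text{block }1}\quad\cdots\quad
\underbrace{\mathrm{P\;S\;P\;\cdots\;S\;P}}_{\text{block }m}\;.
\]
There are $K+2$ seats, and we associate one with each blocker.

\paragraph{The compensation part.}
Set
\[
\epsilon=\frac{1}{2(K+1)^2},\qquad \eta=\frac{\epsilon}{2(K+1)},\qquad \delta=\frac{\eta}{5},
\]
and define
\[
p_1=0,\qquad p_{j+1}=p_j+2+\epsilon+j\eta\quad(1\le j\le K+1).
\]
Let $M=[0,p_{K+2}]$. For $1\le j\le K$, we call $T_j=[p_j,p_j+1]$ the $j$-th \emph{candy}. The gaps between the candies are slightly longer than $1$, and grow from left to right. Let $\mu$ be the measure with density $1$ on the candies, $\delta$ on the rest of $M$, and $0$ on $H$. Writing $|\cdot|$ for length, we have
\begin{equation}\label{eq:totals}
2K+2<|M|<2K+3,\qquad K<\mu(M)<K+1 .
\end{equation}

\paragraph{The preferences.}
The weight of an interval $I$ is defined as follows.
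\begin{itemize}
\item For chosen player $c$, it is the length of the intersection of $I$ with the prizes of block $c$.
\item For a blocker, it is $\mu(I)$ plus the length of the intersection of $I$ with her own seat.
\item For a ruler, it is $|I\cap M|$.
\end{itemize}
By~\eqref{eq:totals}, the total weight of a blocker lies strictly between $K+1$ and $K+2$.

A chosen player who takes several prizes also takes the seats between them. Each blocker displaced in this way needs a piece of $\mu$-measure $1$. We first show that this is easy to arrange if the end of the cake may be thrown away.

\begin{lemma}\label{lem:partial}
There is an envy-free partial division $y$ with $u(y)>h$ that discards a single interval, worth less than $\frac4n$ to every player.
\end{lemma}

\begin{proof}
Give each chosen player her whole block, and give the two leftmost seats to their blockers. Define $e_1=0$ and $e_{j+1}=j\eta+\delta e_j$. By induction, $0\le e_j\le\epsilon$ for $j\le K$. Give the other $K$ blockers the intervals
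\[
(p_j-e_j,\;p_j+1-\delta e_j),\qquad 1\le j\le K .
\]
Each has $\mu$-measure exactly $1$ and length at most $1+\epsilon$. The interval between the $j$-th of them and the next has length
\[
(p_{j+1}-e_{j+1})-(p_j+1-\delta e_j)=1+\epsilon
\]
and $\mu$-measure at most $\delta(1+2\epsilon)<1$. Give these $K-1$ intervals to the rulers, and discard the rest of $M$.

Each chosen player has utility $1$. Each blocker has weight $1$ and sees no piece of greater weight. The same holds for each ruler with $1+\epsilon$ in place of $1$. Thus $y$ is envy-free. The blockers have total utility greater than $1$, so $u(y)>m+1=h$.

The discarded interval $(p_K+1-\delta e_K,\,p_{K+2})$ has length at most $3+4\epsilon<\frac{13}{4}$ and $\mu$-measure less than $1$. It is therefore worth less than $\frac{13/4}{2K+2}$ to every player. Finally, $2K+2\ge n-\sqrt n+1\ge\frac{13}{16}n$.
\end{proof}

Now fix any \emph{complete} envy-free division $x$. The rulers have identical preferences, so they all receive the same weight $\ell$, and every piece meets $M$ in length at most $\ell$. At most one piece contains the point $0$. Every piece contained in $M$ belongs to a ruler or to a blocker, since all players have positive utility.

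\begin{lemma}\label{lem:cap}
Every piece of $x$ has $\mu$-measure at most $1$.
\end{lemma}

\begin{proof}
Otherwise every blocker must receive weight greater than $1$, so her piece must meet $M$. At least $K+1$ of these pieces are contained in $M$, and each of them has $\mu$-measure greater than $1$. This contradicts~\eqref{eq:totals}.
\end{proof}

The next lemma is the heart of the construction. The small density $\delta$ lets a blocker's piece extend beyond a candy on one side only, so one of its endpoints is almost fixed. When two such endpoints face each other, the rulers between them must fit almost exactly. The unequal gaps allow an economical fit in at most one place, and as a result there are too few rulers to cover $M$.

\begin{lemma}\label{lem:key}
If some piece of $x$ has $\mu$-measure $1$, then $\ell>2$.
\end{lemma}

\begin{proof}
Suppose that $\ell\le2$. Call a blocker's piece a \emph{visitor} if it is contained in $M$. By envy-freeness and Lemma~\ref{lem:cap}, every visitor has $\mu$-measure exactly $1$.

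\smallskip\noindent\emph{The shape of a visitor.}
Let $(a,b)$ be a visitor. Its length is at most $2$, so its part outside the candies has $\mu$-measure at most $2\delta$, and its part inside them has length at least $1-2\delta$. If it met two candies, it would contain a gap of length greater than $1+\epsilon$, leaving less than $1-\epsilon<1-2\delta$ for the candies. Hence it meets exactly one candy $T_j$, and
\[
a\le p_j+2\delta,\qquad b\ge p_j+1-2\delta .
\]
We call $j$ its \emph{index}. Distinct visitors have distinct indices, increasing from left to right. We cannot have both $a<p_j$ and $b>p_j+1$, since the $\mu$-measure would then exceed $1$. We can therefore assign each visitor one of two types:
\[
\text{type L:}\quad p_j\le a\le p_j+2\delta,
\qquad\qquad
\text{type R:}\quad p_j+1-2\delta\le b\le p_j+1 .
\]
If both conditions hold, we choose type L.

List the visitors from left to right, and add two more entries. At the front, add $(0,b_0)$ with index $1$, where $b_0$ is the right endpoint of the piece containing $0$, or $b_0=0$ if there is no such piece. At the back, add the empty interval $(p_{K+2},p_{K+2})$ with index $K+2$. Both additions satisfy the condition of type L, and we give them this type. Every entry has length at most $2$. Since $x$ is complete, the space between consecutive entries is tiled by rulers' pieces, each of length $\ell$.

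\smallskip\noindent\emph{Counting rulers between consecutive entries.}
Let $(a,b)$ and $(a',b')$ be consecutive entries, with indices $j$ and $j+d$. Here $d\ge1$, except that $d=0$ is possible for the first pair. Let $r$ be the number of rulers between them, so that $a'-b=r\ell$. We have
\[
p_{j+d}-p_j=2d+\sigma,\qquad\text{where}\quad \sigma=d\Big(\epsilon+\eta\big(j+\tfrac{d-1}{2}\big)\Big),
\]
and $\sigma>2\delta$ whenever $d\ge1$. There are four cases, according to the types of the two entries.
\begin{description}
\item[LL.] If $d\ge1$, then $2(r+1)\ge a'-a\ge2d+\sigma-2\delta>2d$, so $r\ge d$. This also holds when $d=0$.
\item[RR.] In the same way, $2(r+1)\ge b'-b\ge2d+\sigma-2\delta>2d$, so $r\ge d$.
\item[LR.] Here $2(r+2)\ge b'-a\ge2d+\sigma+1-4\delta>2d$, so $r\ge d-1$.
\item[RL.] Here $d\ge1$, and $2r\ge r\ell=2d-1+\sigma+\theta$ for some $\theta\in[0,4\delta]$, so $r\ge d$.
\end{description}

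We claim that at most one RL pair has $r=d$. For such a pair,
\begin{equation}\label{eq:fit}
\ell=2+\epsilon-\frac1d+\Big[\eta\big(j+\tfrac{d-1}{2}\big)+\frac{\theta}{d}\Big].
\end{equation}
The bracket lies between $0$ and $\eta(K+1)+4\delta<\epsilon$. The reciprocals of distinct integers in $[K+1]$ differ by at least $\frac1{(K+1)^2}=2\epsilon$. Thus two pairs satisfying~\eqref{eq:fit} must have the same $d$. But they have different values of $j$, so their brackets differ by at least $\eta-4\delta>0$. This proves the claim.

\smallskip\noindent\emph{Summing up.}
The list begins and ends with type L, so it has equally many LR and RL pairs, say $q$ of each. The values of $d$ sum to $K+1$. Every LR pair has $r\ge d-1$, and all RL pairs but at most one have $r\ge d+1$. The number of rulers is therefore at least
\[
(K+1)-q+(q-1)=K .
\]
There are only $K-1$ rulers, a contradiction.
\end{proof}

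We can now bound the welfare of $x$.

\begin{lemma}\label{lem:welfare}
The pieces of the chosen players in $x$ contain at most four whole seats in total. Consequently,
\[
u(x)\le 2+\frac{m^2+4m+2}{K+1}.
\]
\end{lemma}

\begin{proof}
Suppose that a seat is contained in the piece of a chosen player. Its blocker must receive weight at least $1$, all of it from $\mu$. By Lemma~\ref{lem:cap}, her piece has $\mu$-measure exactly $1$, so it meets $M$ in length at least $1$. By Lemma~\ref{lem:key}, the rulers occupy more than $2K-2$ of the length of $M$, which by~\eqref{eq:totals} leaves less than $5$. Hence there are at most four such blockers.

A chosen player whose piece contains $g$ whole seats meets at most $g+1$ of her prizes. The chosen players thus have total weight at most $m+4$. Since $t_c\ge\frac{K+1}{m}$, their total utility is at most $\frac{m(m+4)}{K+1}$.

By Lemma~\ref{lem:cap}, a blocker has weight at most $1$, unless her piece contains $0$, in which case she has at most $2$. The blockers' total utility is therefore at most $\frac{K+3}{K+1}$. The rulers share one valuation, so their total utility is at most $1$. Adding the three bounds proves the lemma.
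\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Write $s=\sqrt n$. Substituting $m=h-1$ and $K+1=\frac{n-h+2}{2}$ into Lemma~\ref{lem:welfare} gives
\[
u(x)\le\frac{2(n+h^2+h+1)}{n-h+2}.
\]
Since $|h-s|\le1$, we have $n+h^2\le2hs+1$. As $h\ge2$, it follows that $n+h^2+h+1\le2h(s+1)$. Also, $n-h+2\ge s^2-s+1$. The division $y$ of Lemma~\ref{lem:partial} therefore satisfies
\[
\frac{u(y)}{u(x)}>\frac{s^2-s+1}{4(s+1)}>\frac{s-2}{4}
\]
for every complete envy-free division $x$.
\end{proof}

\subsection{The Upper Bound}

The following lemma completes the proof of Theorem~\ref{thm:main}. It applies to every complete envy-free division, including the one with the lowest welfare.

\begin{lemma}\label{lem:upper}
Let $n\ge16$ and $\Lambda=\frac{\sqrt n}{4}+3$. In any $n$-player instance, if $x$ is a complete envy-free division and $y$ is any envy-free division, then $u(y)\le\Lambda\cdot u(x)$.
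\end{lemma}

\begin{proof}
Write $a_i=u_i(x,i)$ and $b_i=u_i(y,i)$, and let $k_i$ be as in Proposition~\ref{pro:cuts}. Call player $i$ \emph{large} if $k_i>\Lambda$, and \emph{small} otherwise. If no player is large, then $b_i\le\Lambda a_i$ for all $i$ and we are done. So let $m\ge1$ be the number of large players, and let $F$ be the sum of their $k_i$. Note that $\Lambda\ge4$. By Proposition~\ref{pro:cuts}, $(\Lambda-1)m<F-m\le n-1$, and hence
\begin{equation}\label{eq:few}
n-m>n\cdot\frac{\Lambda-2}{\Lambda-1}.
\end{equation}

\smallskip\noindent\emph{Large players.}
For a large player, $b_i-\Lambda a_i\le b_i\big(1-\frac{\Lambda}{k_i}\big)\le1-\frac{\Lambda}{k_i}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:large}
\sum_{i\text{ large}}(b_i-\Lambda a_i)\le m-\frac{\Lambda m^2}{F}.
\end{equation}

\smallskip\noindent\emph{Small players.}
Each piece $y_j$ of a large player contains at least $k_j-2$ whole pieces of $x$. Up to finitely many points, the cake is therefore covered by these $m$ pieces of $y$ together with at most $G=n-F+2m>0$ pieces of $x$. Since both divisions are envy-free, every player $i$ has
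\[
1\le m\,b_i+G\,a_i\le(mk_i+G)\,a_i .
\]
For a small player, this yields
\[
\Lambda a_i-b_i\ge(\Lambda-k_i)a_i\ge f(k_i),\qquad\text{where}\quad f(k)=\frac{\Lambda-k}{mk+G}.
\]
The function $f$ is convex and decreasing for $k\ge0$. The sum of $k_i-1$ over the small players is at most $n-1-(F-m)\le n-m$, so their average $k_i$ is at most $2$. By Jensen's inequality,
\begin{equation}\label{eq:small}
\sum_{i\text{ small}}(\Lambda a_i-b_i)\ge(n-m)f(2)=\frac{Q^2}{n-F+4m},
\end{equation}
where $Q=\sqrt{(\Lambda-2)(n-m)}$.

\smallskip\noindent\emph{Combining the two.}
From~\eqref{eq:large}, \eqref{eq:small} and the Cauchy--Schwarz inequality,
\[
\Lambda u(x)-u(y)\ge\frac{\Lambda m^2}{F}+\frac{Q^2}{n-F+4m}-m\ge\frac{(m\sqrt\Lambda+Q)^2}{n+4m}-m .
\]
It remains to show that $(m\sqrt\Lambda+Q)^2-4m^2\ge mn$. We have
\begin{align*}
(m\sqrt\Lambda+Q)^2-4m^2&=(\Lambda-4)m^2+Q^2+2mQ\sqrt\Lambda\\
&\ge2mQ\big(\sqrt{\Lambda-4}+\sqrt\Lambda\big)\;\ge\;4mQ\sqrt{\Lambda-3},
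\end{align*}
where the last step uses $(\sqrt{\Lambda-4}+\sqrt\Lambda)^2\ge(2\Lambda-4)+2(\Lambda-4)=4(\Lambda-3)$. By~\eqref{eq:few},
\[
Q^2\ge n\cdot\frac{(\Lambda-2)^2}{\Lambda-1}\ge n(\Lambda-3).
\]
Hence $4mQ\sqrt{\Lambda-3}\ge4m\sqrt n\,(\Lambda-3)=mn$, as required.
\end{proof}

\section{Pareto-Dominant Partial Divisions}

It is shown in~\cite{AAD11} that no division is strictly better than a complete envy-free division for all $n$ players, and that dumping can double the utility of $n-2$ players without harming the other two. A modification of their construction settles the remaining case.

\begin{theorem}\label{thm:pareto}
For every $n\ge3$, there is an instance with an envy-free partial division in which $n-1$ players get exactly twice their utility in any complete envy-free division, and the remaining player gets the same utility.

Conversely, in any instance, if a division is strictly better than a complete envy-free division for $n-1$ players, then none of them gains more than a factor of $2$, and the remaining player does not gain.
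\end{theorem}

\begin{proof}
The converse follows from Proposition~\ref{pro:cuts}. Each player who gains has $k_i\ge2$, so these $n-1$ players have $k_i=2$, and the remaining player has $k_i=1$.

For the construction, let the cake be $[0,n]$, with the following weights.
\begin{itemize}
\item Player $n$ has density $2$ on $[0,\frac12]$ and density $1$ on $[1,n]$.
\item Each player $i\le n-1$ has weight $2$, spread uniformly on $S_i=[i-\frac14,i+\frac14]$.
\item Player $2$ has an additional weight of $1$, spread uniformly on $[\frac34,1]$.
\end{itemize}
Give player $n$ the interval $(0,\frac12)$, and each other player $i$ the interior of $S_i$. This partial division is envy-free. Player $n$ receives weight $1$, and all others receive weight $2$. It suffices to show that in every complete envy-free division, every player receives weight exactly $1$. Fix such a division.

\begin{enumerate}
\item \emph{No player other than $i$ receives more than half of $S_i$.}

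For $i\ne2$ this is immediate. If it failed for $i=2$, player $2$ would need weight greater than $1$. Her piece would then meet both $[\frac34,1]$ and $S_2$ in positive length. It would therefore contain more than half of $S_1$, which we have just excluded.

\item \emph{Every piece has weight exactly $1$ for player $n$.}

Suppose that her own piece has weight greater than $1$. Then it contains an integer $i\in[n-1]$ and is longer than $\frac12$. It thus contains one half of $S_i$ and part of the other half, contradicting the first observation. So all $n$ pieces have weight at most $1$ for her, and their total is $n$.

\item \emph{The cut points are $1,2,\dots,n-1$.}

By the second observation, they are $c,2,\dots,n-1$ for some $c\in[\frac12,1]$. If $c<1$, then $(c,2)$ is the unique best piece for both player $1$ and player $2$, which is impossible.
\end{enumerate}
The pieces are therefore the intervals $(j-1,j)$. For every player, the best of these has weight exactly $1$.
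\end{proof}

\section{Discussion and Open Problems}

We have determined the utilitarian dumping paradox up to an additive constant. One discarded interval of value $O(\frac1n)$ already achieves, up to this constant, the largest factor that any amount of dumping can achieve. Our bounds leave a window of width $\frac72$, and we do not know whether $D(n)-\frac{\sqrt n}{4}$ converges. It would also be interesting to know whether the same gain is possible when the discarded interval must have arbitrarily small value.

We have not closed the corresponding gap for egalitarian welfare, where the bounds of~\cite{AAD11} are about $\frac n3$ and $\frac n2$. Our construction does not carry over to that setting. It relies on many players with identical preferences, whereas beating $\frac n3$ requires a division that gives every player more than $\frac13$, which is impossible as soon as three players are identical.

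\end{document}
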